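\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^s_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On the cubic NLS with equispaced Dirac masses:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravin and Vega solved the one dimensional cubic Schr\"odinger equation for a row of Dirac masses with amplitudes in $\ell^p$, $1<p<\infty$, under smallness assumptions. We give a short proof of their theorem. It needs one linear estimate on a bounded time interval, after which the problem at infinity becomes a recurrence in $\ell^p$. The proof also removes the smallness in $\ell^\infty$ from their short time result and from their global result for $p=2$.
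\end{abstract}

\section{Introduction}

The binormal flow $\chi_t=\chi_x\wedge\chi_{xx}$ is the classical model for a vortex filament, and Hasimoto's transformation \cite{Has} turns it into the focusing cubic Schr\"odinger equation. A polygonal filament with equal sides corresponds to a row of Dirac masses, and gives the problem
\begin{equation*}
i\partial_tu+\Delta u+\frac12\Big(|u|^2-\frac{1}{2\pi t}\sum_k|\alpha_k|^2\Big)u=0,
\qquad u(0)=\sum_{k\in\Z}\alpha_k\delta_k .
\end{equation*}
Following Banica and Vega \cite{BV}, one allows for a logarithmic phase at $t=0$ and writes
\[
u(t)=\sum_k e^{i\frac{|\alpha_k|^2}{8\pi}\log t}\,B_k\Big(\frac1{4t}\Big)\,e^{it\Delta}\delta_k .
\]
The $B_k$ then solve an infinite system of ordinary differential equations, with $B_k(t)\to\alpha_k$ as $t\to\infty$. Thus short times for $u$ are large times for $B$. The system is \eqref{eq:R} below. It no longer involves $\sum_k|\alpha_k|^2$, so it can be studied for $\alpha\in\ell^p$ with any finite $p$.

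For $1<p<\infty$, Bravin and Vega \cite[Theorem 1]{BrV} proved that it has a unique solution
\begin{itemize}
\item on any given half-line $(T,\infty)$, $T>0$, if $\alpha$ is small in $\ell^p$;
\item on some half-line $(T,\infty)$, if $\alpha\in\ell^p$ is small in $\ell^\infty$;
\item on $(0,\infty)$, if $\alpha\in\ell^2$ is small in $\ell^\infty$.
\end{itemize}
We prove all three statements in the same spaces, and without the conditions in $\ell^\infty$.

The proof in \cite{BrV} is a contraction on the whole half-line. The nonlinearity is expanded around $\alpha$, and its constant, linear and higher order parts are each estimated in two norms, with separate arguments for nearby and distant time intervals. We avoid this expansion. The equation is solved on bounded intervals only, which takes one estimate. The nonresonant oscillations have common period $\pi$ and mean zero, so over one period
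\[
B(\pi(n-1))=B(\pi n)+\frac1nQ(B(\pi n))+O(n^{-2}),
\]
where $Q$ is the explicit resonant term. What remains is a recurrence in $\ell^p$, with no oscillation and no time regularity in it. The linearisation of $Q$ at $\alpha$ has square zero. It is therefore small in an equivalent norm on $\ell^p$, whatever the size of $\alpha$.

\subsection{Relation to earlier work}

On the line, the cubic equation is well posed in $H^\sigma$ for $\sigma>-1/2$ \cite{HKV}, and locally in $\mathcal FL^p$ for $2\le p<\infty$ \cite{G}. A Dirac mass just misses both ranges. The system above was solved for $\jb{k}^\sigma\alpha_k\in\ell^2$, $\sigma>1/2$, in \cite{BV}, and for $\alpha\in\ell^p$ in \cite{BrV}. Banica, Luc\`a, Tzvetkov and Vega \cite{BLTV} treat the converse problem of asymptotic completeness, for $\sigma>0$. See \cite{BVs,DMV} for surveys. We do not know of an earlier treatment of arbitrary data in $\ell^p$, $p>1$.

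The ingredients of the proof have precedents. Combining H\"older's inequality with the divisor bound is the standard approach to periodic NLS in Fourier--Lebesgue spaces. It is due to Christ \cite{Ch} and Gr\"unrock and Herr \cite{GH}, after Bourgain \cite{Bou}, and it is also used in \cite{BrV}. The gain of a small power of the length of the time interval is a familiar feature of Bourgain's method. Solutions are glued from intervals of fixed length in \cite{BLTV}. Sampling once per period is stroboscopic averaging; see \cite{CCMM} for NLS. Finally, our identity $L^2=0$ is the linearised form of a cancellation used in \cite[Section 2.1]{BV}, namely that the resonant term does not change $|B_k|$.

No estimate from these papers is assumed. Apart from textbook analysis we use only the divisor bound \cite[Theorem 315]{HW}: for every $\theta>0$, an integer $m\ge1$ has at most $C_\theta m^\theta$ divisors.

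\section{The well-posedness theorem for data in $\ell^p$}

Throughout, $1<p<\infty$, $1/p+1/q=1$ and $1/q<s<1$. We write $\|\cdot\|$ for the norm of $\ell^p=\ell^p(\Z)$, and we multiply sequences componentwise.

With $B=\alpha+R$, the equation to be solved is
\begin{equation}\label{eq:R}
R_k(t)=i\kappa\int_t^\infty\Big[\sum_{ab\ne0}e^{-2iab\tau}(4\tau)^{\frac{i\Lambda}{8\pi}}B_{k-a}\bar B_{k-a-b}B_{k-b}-\big(|B_k|^2-|\alpha_k|^2\big)B_k\Big]\frac{d\tau}{\tau},
\end{equation}
where $a,b\in\Z$, $\kappa=\pm\frac1{8\pi}$ and
$\Lambda=|\alpha_k|^2-|\alpha_{k-a}|^2+|\alpha_{k-a-b}|^2-|\alpha_{k-b}|^2$.\footnote{In the notation of \cite{BrV}, $(j_1,j_2,j_3)=(k-a,k-a-b,k-b)$ and $m=2ab$. The constraint printed there as $k=j_1-j_2-j_3$ should read $k=j_1-j_2+j_3$. The integral equation there has $\kappa=1/8\pi$, while integrating the differential system there gives $\kappa=-1/8\pi$. We cover both signs.}
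The series is integrated term by term over bounded intervals, where it converges absolutely by Lemma \ref{lem:S}, and the integral is improper at infinity.

We now recall the spaces of \cite{BrV}. For a $4\pi$-periodic function $f(t)=\sum_{\xi\in\Z/2}\hat f(\xi)e^{i\xi t}$, put
\[
\|f\|_{\sigma,\rho}=\big\|\jb{\xi}^\sigma\hat f(\xi)\big\|_{\ell^\rho(\Z/2)},\qquad \jb\xi=1+|\xi| .
\]
The letter $J$ always denotes a compact interval with $0<|J|\le2\pi$. The space $\HH(J)$ consists of the restrictions to $J$ of such functions with $\|f\|_{s,p}<\infty$, and is normed by the infimum over extensions. Set
\[
Y(J)=\ell^p(\Z;\HH(J)),\qquad I_\nu=[\pi\nu,\pi(\nu+2)] .
\]
Then $X^s_p$ is the space of sequences $R$ of functions on $(0,\infty)$ such that
\[
\sup_{\nu\in\Z,\ \nu\ge0}\,(\nu+1)\|R\|_{Y(I_\nu)}<\infty,
\]
and $X^s_p(T)$ is the space of their restrictions to $(T,\infty)$.

\begin{Theorem}\label{thm}
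Let $1<p<\infty$, $1-1/p<s<1$ and $\alpha\in\ell^p$.
\begin{enumerate}
\item[(i)] For every $T>0$ there is $\delta>0$ such that, if $\|\alpha\|<\delta$, then \eqref{eq:R} has a unique solution in $X^s_p(T)$.
\item[(ii)] For arbitrary $\alpha$, equation \eqref{eq:R} has a unique solution in $X^s_p(T)$ for all sufficiently large $T$. The threshold depends only on $p$, $s$ and $\|\alpha\|$.
\item[(iii)] If $p=2$, then for arbitrary $\alpha$ equation \eqref{eq:R} has a unique solution on $(0,\infty)$ that belongs to $\bigcap_{T>0}X^s_2(T)$.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 1]{BrV}, which is stated for some $s$ between $\max\{1/p,1-1/p\}$ and $1$.

\section{Proof of Theorem \ref{thm}}

Fix $M\ge\|\alpha\|+1$. Unless indicated otherwise, constants depend only on $p$, $s$ and $M$. In particular they do not depend on $J$.

Restriction to a subinterval does not increase the norm of $Y(J)$, and a sequence $x$ of constants has $\|x\|_{Y(J)}\le\|x\|$. We need three further elementary facts.
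\begin{enumerate}
\item[(a)] $\HH(J)$ embeds in $C(J)$ and is a Banach algebra, stable under conjugation. Indeed, $sq>1$ gives $\|f\|_{0,1}\le C\|f\|_{s,p}$, and Young's inequality gives $\|fg\|_{s,p}\le\|f\|_{s,p}\|g\|_{0,1}+\|f\|_{0,1}\|g\|_{s,p}$.
\item[(b)] $\|\phi\|_{\HH(J)}\le C\|\phi\|_{C^2(J)}$. To see this, extend $\phi$ by its Taylor polynomials at the endpoints, cut off and periodise. The Fourier coefficients are then $O(\jb\xi^{-2})$.
\item[(c)] Membership of $Y(J)$ is a local property, by (a), (b) and a partition of unity.
\end{enumerate}
By (c), $R\in X^s_p(T)$ if and only if $R\in Y(J)$ for all $J\subset[T,\infty)$ and $\|R\|_{Y(I_\nu)}=O(1/\nu)$ as $\nu\to\infty$. (To extend such an $R$ to the left of $T$, use a periodic extension of its restriction to $[T,T+\pi]$.)

We treat the resonant term as one more term of the series. Let
\[
\Gamma=\{(a,b)\in\Z^2:ab\ne0\}\cup\{(0,0)\},\qquad Z(J)=\ell^p(\Z\times\Gamma;\HH(J)),
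\]
and define
\begin{align*}
F_{k,a,b}(B)&=\frac{i\kappa}{t}(4t)^{\frac{i\Lambda}{8\pi}}B_{k-a}\bar B_{k-a-b}B_{k-b}\qquad(ab\neq0),\\
F_{k,0,0}(B)&=-\frac{i\kappa}{t}\big(|B_k|^2-|\alpha_k|^2\big)B_k .
\end{align*}
Given $t_0\in J$, define a linear operator on $Z(J)$ by
\[
(Sf)_k(t)=\sum_{(a,b)\in\Gamma}\int_t^{t_0}e^{-2iab\tau}f_{k,a,b}(\tau)\,d\tau .
\]

\begin{Lemma}\label{lem:S}
Let $\eps=(1-s)/5$. For $f\in Z(J)$ this series converges unconditionally in $\HH(J)$, hence absolutely at each $t$, and
\[
\|Sf\|_{Y(J)}\le C|J|^\eps\|f\|_{Z(J)} .
\]
\end{Lemma}

We call $B$ a \emph{solution} on an interval $U\subset(0,\infty)$ if, for all $J\subset U$ and $t_0\in J$,
\[
B\in Y(J)\qquad\text{and}\qquad B=B(t_0)+SF(B)\quad\text{on }J .
\]
The identity for one $t_0\in J$ implies it for all the others. By (c), two solutions that agree on an overlap of positive length glue to a solution. Elements of $X^s_p(T)$ tend to zero at infinity, so $R\in X^s_p(T)$ satisfies \eqref{eq:R} if and only if $\alpha+R$ is a solution on $[T,\infty)$.

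\begin{Lemma}\label{lem:loc}
For $J\subset(0,\infty)$ put $\gamma(J)=\max_{t\in J}(t^{-1}+t^{-3})$. There is $c>0$ such that, if $|J|^\eps\gamma(J)\le c$, $t_0\in J$ and $\|x\|\le M$, then there is a solution $B^x$ on $J$ with $B^x(t_0)=x$. Moreover
\[
B^0=0,\qquad\|B^x-B^y\|_{Y(J)}\le2\|x-y\| .
\]
Any two solutions on an interval that agree at one time coincide. If $p=2$, then $\|B(t)\|$ is constant for every solution.
\end{Lemma}

\begin{Lemma}\label{lem:per}
There is $n_0$ such that for $n\ge n_0$ Lemma \ref{lem:loc} applies with $J=I_{n-1}$ and $t_0=\pi n$. For $\|x\|\le M$ the corresponding solution satisfies $\|B^x-x\|_{Y(I_{n-1})}\le C/n$ and
\[
B^x(\pi(n-1))=x+\frac{Q(x)}n+\frac{E_n(x)}{n^2},\qquad Q(x)=-i\kappa\big(|x|^2-|\alpha|^2\big)x,
\]
where $E_n(0)=0$ and $\|E_n(x)-E_n(y)\|\le C\|x-y\|$.
\end{Lemma}

The lemmas are proved in Section \ref{sec:lem}.

\begin{proof}[Proof of Theorem \ref{thm}]
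By Lemma \ref{lem:per}, the values $r_n=R(\pi n)$ should satisfy
\begin{equation}\label{eq:rec}
r_{n-1}=r_n+\frac{G_n(r_n)}n,\qquad G_n(r)=Q(\alpha+r)+\frac{E_n(\alpha+r)}n .
\end{equation}

\emph{The recurrence.} We have $Q(\alpha)=0$, and the part of $Q(\alpha+r)$ that is real-linear in $r$ is
\[
Lr=-2i\kappa\re(\bar\alpha r)\,\alpha .
\]
Since $\re(\bar\alpha Lr)=0$, we have $L^2=0$. Hence the equivalent norm
\[
\|r\|_*=\|r\|+4\|Lr\|
\]
on the real Banach space $\ell^p$ satisfies $\|Lr\|_*=\|Lr\|\le\frac14\|r\|_*$. The rest of $Q(\alpha+r)$ is quadratic or cubic in $r$. So on a ball $\|r\|_*\le\eta\le1$, the map $G_n$ has Lipschitz constant at most $\frac14+C\eta+C/n$ for $\|\cdot\|_*$. Also $\|G_n(0)\|_*\le C_1\|\alpha\|/n$.

Fix $\eta$, and then $N\ge n_0$, so that this Lipschitz constant is at most $\frac12$ for $n\ge N$, and so that $2C_1M\le\eta N$. These conditions persist when $N$ is increased. On the complete metric space
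\[
\mathcal C_N=\Big\{r=(r_n)_{n\ge N}:\ |r|_N:=\sup_{n\ge N}n\|r_n\|_*\le\eta N\Big\}
\]
define
\[
(\mathcal Tr)_n=\sum_{j>n}\frac{G_j(r_j)}j .
\]
Since $\sum_{j>n}j^{-2}\le1/n$,
\[
|\mathcal Tr-\mathcal Tr'|_N\le\tfrac12|r-r'|_N,\qquad|\mathcal T0|_N\le C_1\|\alpha\|\le\tfrac12\eta N .
\]
Thus $\mathcal T$ has a unique fixed point in $\mathcal C_N$, and it satisfies $|r|_N\le2C_1\|\alpha\|$. Elements of $\mathcal C_N$ tend to zero, so the fixed points are exactly the solutions of \eqref{eq:rec}, $n>N$, in $\mathcal C_N$.

\emph{Existence in (ii).} For $n>N$, take the solution on $I_{n-1}$ with value $\alpha+r_n$ at $\pi n$. By \eqref{eq:rec} its value at $\pi(n-1)$ is $\alpha+r_{n-1}$. By Lemma \ref{lem:loc}, consecutive solutions therefore agree on their overlap, and they glue to a solution $B$ on $[\pi N,\infty)$. Lemma \ref{lem:per} gives
\[
\|B-\alpha\|_{Y(I_{n-1})}\le\|r_n\|+C/n\le C/n .
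\]
Hence $B-\alpha\in X^s_p(T)$ for all $T\ge\pi N$. Note also that $\|B(\pi N)\|\le C\|\alpha\|$.

\emph{Uniqueness.} Let $T>0$, and let $R,R'\in X^s_p(T)$ solve \eqref{eq:R}. Their values at $\pi n$ are $O(1/n)$ in $\ell^p$, so both sequences of values lie in $\mathcal C_{N'}$ once $N'\geq N$ is large enough. By Lemmas \ref{lem:loc} and \ref{lem:per} both satisfy \eqref{eq:rec} for $n>N'$, so they are equal. Then $R=R'$ by Lemma \ref{lem:loc}.

\emph{Existence in (i) and (iii).} Let $0<T<\pi N$. Choose $h\in(0,\pi]$, depending only on $p,s,M,T$, so that Lemma \ref{lem:loc} applies to every $J\subset[T,\infty)$ with $|J|\le2h$. A solution on $[t_0,\infty)$ with $t_0>T$ and $\|B(t_0)\|\le M$ then extends to $[t_1,\infty)$, where $t_1=\max\{T,t_0-h\}$: apply the lemma on $[t_1,t_0+h]$ and glue. Moreover $\|B(t_1)\|\le C\|B(t_0)\|$. Starting from $\pi N$, we reach $T$ in at most $1+\pi N/h$ steps, provided that the norm at the endpoints never exceeds $M$.

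For (i) take $\delta\le1$ and $M=2$, so that $N$ and $h$ do not depend on $\alpha$. Since $\|B(\pi N)\|\le C\delta$, the proviso holds for small $\delta$. For (iii), $\|B(t)\|$ is constant and tends to $\|\alpha\|\le M$, so the proviso holds for every $T>0$. The solutions obtained for different $T$ agree by uniqueness.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:S}, \ref{lem:loc} and \ref{lem:per}}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Let $g=\sum e^{-2iabt}f_{a,b}$ be a sum over finitely many $(a,b)\in\Gamma$, where the $f_{a,b}$ are $4\pi$-periodic and $\|f_{a,b}\|_{s,p}<\infty$. We prove that
\begin{equation}\label{eq:two}
\|g\|_{-\eps,p}^p\le C\sum_{a,b}\|f_{a,b}\|_{s,p}^p
\qquad\text{and}\qquad
\Big\|\int_t^{t_0}g\,\Big\|_{\HH(J)}\le C|J|^\eps\|g\|_{-\eps,p}.
\end{equation}
Applied to extensions of the $f_{k,a,b}$ for fixed $k$, these bounds give unconditional convergence. Taking the infimum over extensions and the $\ell^p$ norm in $k$ then gives the lemma.

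Let $\theta=\min\{\eps q,(sq-1)/2\}$. By the divisor bound, $2ab=m$ has at most $C\jb m^\theta\le C\jb\xi^\theta\jb{\xi+m}^\theta$ solutions in $\Gamma$. Therefore
\[
\sum_{\Gamma}\jb{\xi+2ab}^{-sq}\le C\jb\xi^\theta\sum_{m\in\Z}\jb{\xi+m}^{\theta-sq}\le C\jb\xi^{\eps q}.
\]
Since $\hat g(\xi)=\sum\hat f_{a,b}(\xi+2ab)$, H\"older's inequality gives
\[
\jb\xi^{-\eps p}|\hat g(\xi)|^p\le C\sum_{a,b}\jb{\xi+2ab}^{sp}|\hat f_{a,b}(\xi+2ab)|^p .
\]
Summing in $\xi$ proves the first bound in \eqref{eq:two}.

For the second, let $\chi$ be the indicator function of $J+4\pi\Z$ and let $w=\chi g$. For $t\in J$,
\[
\int_t^{t_0}g=\hat w(0)(t_0-t)+\sum_{\xi\ne0}\frac{\hat w(\xi)}{i\xi}\big(e^{i\xi t_0}-e^{i\xi t}\big).
\]
By (a) and (b), this has norm at most $C\|w\|_{s-1,p}$ in $\HH(J)$. Since $3\eps<1-s<1/p$, we may define exponents by $1/p_1=1/p-3\eps$ and $1/p_2=1-3\eps$. Then
\[
\|w\|_{s-1,p}\le C\|w\|_{-\eps,p_1}\le C\|\chi\|_{\eps,p_2}\|g\|_{-\eps,p}.
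\]
The first step is H\"older's inequality, because $\jb\xi^{s-1+\eps}=\jb\xi^{-4\eps}$ belongs to $\ell^{1/(3\eps)}$. The second is Young's inequality, with $\jb\xi^{-\eps}\le\jb{\xi-\xi'}^\eps\jb{\xi'}^{-\eps}$. Finally
\[
|\hat\chi(\xi)|\le C\min\{|J|,\jb\xi^{-1}\}\le C|J|^\eps\jb\xi^{\eps-1},
\]
and $(1-2\eps)p_2>1$, so $\|\chi\|_{\eps,p_2}\le C|J|^\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
The map $(k,a,b)\mapsto(k-a,k-a-b,k-b)$ is injective. So, by (a) and (b), for $u,v,w\in Y(J)$,
\begin{equation}\label{eq:prod}
\big\|\phi_{k,a,b}\,u_{k-a}\bar v_{k-a-b}w_{k-b}\big\|_{Z(J)}
\le C\sup_{k,a,b}\|\phi_{k,a,b}\|_{C^2(J)}\,\|u\|_{Y(J)}\|v\|_{Y(J)}\|w\|_{Y(J)} .
\end{equation}
The analogous bound holds for a linear term $\phi_ku_k$ placed at $(a,b)=(0,0)$. The map $F$ is a sum of terms of these two kinds. Its coefficients are $i\kappa t^{-1}(4t)^{i\Lambda/8\pi}$, $-i\kappa t^{-1}$ and $i\kappa|\alpha_k|^2t^{-1}$, and each of them satisfies
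\begin{equation}\label{eq:phi}
|\phi^{(j)}(t)|\le Ct^{-1-j},\qquad 0\le j\le3 .
\end{equation}
By Lemma \ref{lem:S}, the map $SF$ therefore has Lipschitz constant at most $C_D|J|^\eps\gamma(J)$ on the ball of radius $D$ in $Y(J)$. It vanishes at $0$. Choose $c$ so that $C_{2M}\,c\le\frac12$. Then $B\mapsto x+SF(B)$ is a $\frac12$-contraction of the ball of radius $2M$, and its fixed point $B^x$ has the stated properties.

Suppose that two solutions agree at $t_0$. Their norms in $Y(J)$ stay bounded as $J$ shrinks to $t_0$, so on a short enough $J$ both lie in a ball where $SF$ is a contraction. Hence they agree near $t_0$. The set where they agree is thus open, and it is closed by continuity.

Now let $p=2$. Conservation of the norm is a local statement and $M$ may be increased, so it suffices to consider $B=B^x$. Let $P_K$ be the projection onto the components $|k|\le K$, and let $V$ be the fixed point of $V\mapsto P_K(x+SF(V))$ in the same ball. Then $\|P_KB-V\|_{Y(J)}\le\frac12\|B-V\|_{Y(J)}$, so
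\[
\|B-V\|_{Y(J)}\le2\|B-P_KB\|_{Y(J)}\longrightarrow0\qquad(K\to\infty).
\]
The sequence $V$ solves a finite system of ordinary differential equations, and
\[
\frac{d}{dt}\|V\|^2=-2\re\sum_k\sum_\Gamma e^{-2iabt}F_{k,a,b}(V)\bar V_k .
\]
The terms with $(a,b)=(0,0)$ are purely imaginary. The others add up to $i\kappa/t$ times the finite sum
\[
\sum_k\sum_{ab\ne0}e^{-2iabt}(4t)^{\frac{i\Lambda}{8\pi}}\bar V_kV_{k-a}\bar V_{k-a-b}V_{k-b}.
\]
This sum is real, because the involution $(k,a,b)\mapsto(k-a,-a,b)$ conjugates its terms. Hence $\|V(t)\|$ is constant, and so is its limit $\|B(t)\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:per}]
For $n\ge2$ we have $\gamma(I_{n-1})\le C/n$, so Lemma \ref{lem:loc} applies for large $n$. Write $\OO(n^{-j})$ for a map on $\{\|x\|\le M\}$ that vanishes at $0$ and has Lipschitz constant at most $Cn^{-j}$. Such a map is also bounded by $Cn^{-j}$, so these orders multiply under bounded multilinear operations. With $B=B^x$, Lemma \ref{lem:loc} and its proof give
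\[
B=\OO(1),\qquad B-x=SF(B)=\OO(n^{-1})\qquad\text{in }Y(I_{n-1}).
\]
This proves the first assertion.

We now freeze $F(B)$ at time $\pi n$. Let $F^0$ be its value at that time, regarded as an element of $Z(I_{n-1})$ that is constant in $t$. By \eqref{eq:phi}, each coefficient $\phi$ and its value $\phi^0=\phi(\pi n)$ satisfy
\[
|\phi^0|\le C/n,\qquad\|\phi-\phi^0\|_{C^2(I_{n-1})}\le C/n^2 .
\]
Omitting indices, the cubic terms of $F(B)-F^0$ are
\[
(\phi-\phi^0)B\bar BB+\phi^0\big[(B-x)\bar BB+x\,\overline{(B-x)}\,B+x\bar x(B-x)\big],
\]
and the linear term is $(\phi-\phi^0)B+\phi^0(B-x)$. By \eqref{eq:prod}, $F(B)-F^0=\OO(n^{-2})$ in $Z(I_{n-1})$. Lemma \ref{lem:S} and (a) then give
\[
B(\pi(n-1))=x+(SF^0)(\pi(n-1))+\OO(n^{-2})\qquad\text{in }\ell^p .
\]
If $ab\ne0$, the integral of $e^{-2iab\tau}$ over $[\pi(n-1),\pi n]$ vanishes. Only $(a,b)=(0,0)$ contributes, and
\[
(SF^0)_k(\pi(n-1))=\pi F^0_{k,0,0}=\frac{Q(x)_k}n .\qedhere
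\]
\end{proof}

\end{document}
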